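\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptotics of the IMCF in the Heisenberg group]{Sharp asymptotics for the inverse mean curvature flow in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

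\begin{abstract}
We determine the large time behaviour of the weak inverse mean curvature flow in the Heisenberg group $\He^n$, for the sub-Riemannian metric and for its standard left-invariant Riemannian approximations. Every proper solution starting from a compact set differs from a self-similar flow of Kor\'anyi spheres by $O(\|g\|^{-4/3})$. The radius of the spheres is fixed by the $1$-capacity of the initial set, the horizontal position of their centre is unique, and the constants depend only on $n$. It follows that the rescaled flow converges to the unit Kor\'anyi sphere with the optimal exponential rate. This answers a question of Pisante and Vecchi.
\end{abstract}
\maketitle

\section{Introduction}

Let $\He^n=\C^n\times\R$ be the Heisenberg group, with homogeneous dimension $Q=2n+2$, dilations $\delta_r$, Kor\'anyi norm $\|(z,t)\|=(|z|^4+16t^2)^{1/4}$ and balls $B_r=\{\|g\|<r\}$. For $\eps>0$ let $|\cdot|_\eps$ be the left-invariant Riemannian metrics recalled in Section 2, let $|\cdot|_0$ be the sub-Riemannian metric, and let $d_\eps$ be the corresponding distances. Given a nonempty compact set $K$, the inverse mean curvature flow (IMCF) starting from $K$ is described in level set form by
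\begin{equation}\label{imcf}
\dv\frac{\nabla_\eps u}{|\nabla_\eps u|_\eps}=|\nabla_\eps u|_\eps\quad\text{in }\Omega=\He^n\setminus K,\qquad u=0\quad\text{on }K .
\end{equation}
The evolving hypersurfaces are $\Sigma_s=\{u=s\}$. Solutions are understood in the sense of Huisken and Ilmanen \cite{HI}.

\begin{definition}\label{def}
A locally $d_\eps$-Lipschitz function $u$ on an open set $\Omega$ is a weak solution in $\Omega$ if
\[
\int_{\K}|\nabla_\eps u|_\eps+u|\nabla_\eps u|_\eps\le\int_{\K}|\nabla_\eps w|_\eps+w|\nabla_\eps u|_\eps
\]
whenever $w$ is locally $d_\eps$-Lipschitz and equals $u$ outside a compact set $\K\subset\Omega$. A proper solution of \eqref{imcf} is a continuous $u:\He^n\to[0,\infty)$ which vanishes on $K$, is a weak solution in $\He^n\setminus K$, and tends to $+\infty$ at infinity.
\end{definition}

Pisante and Vecchi \cite[Theorem 1.4]{PV} constructed a proper Lipschitz solution for every $\eps\in[0,1]$ when $\Omega$ has $C^2$ boundary and satisfies a uniform exterior gauge-ball condition. They also proved that $u-(Q-1)\log\|g\|$ is bounded at infinity, with bounds depending on the geometry of $\partial\Omega$. Thus $\Sigma_s$ lies between two Kor\'anyi spheres whose radii have bounded ratio. They left open the behaviour of $u$ at infinity, and asked whether the rescaled hypersurfaces converge to a Kor\'anyi sphere. In $\He^1$ with $\eps=0$, existence, uniqueness and the rescaled flow are also studied by Cui and Zhao \cite{CZ}. To our knowledge convergence was not known for any $n$ or $\eps$.

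To state the answer, we introduce
\[
\Capa_\eps(K)=\inf\Big\{\int|\nabla_\eps\psi|_\eps:\ \psi\text{ is $d_\eps$-Lipschitz with compact support, }\psi=1\text{ near }K\Big\},
\]
where the integral is with respect to Lebesgue measure, and
\[
\omega=\frac{|S^{2n-1}|}{4}\int_{-\pi/2}^{\pi/2}(\cos\phi)^{n-\frac12}\,d\phi,\qquad R_K=\Big(\frac{\Capa_\eps(K)}{\omega}\Big)^{\frac1{Q-1}} .
\]
The number $\omega$ is the horizontal perimeter of $B_1$. The main result of the paper is the following.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $n$, with the following property. Let $K\subset B_R$ be a nonempty compact set, let $0\le\eps\le R$, and let $u$ be a proper solution of \eqref{imcf}. Then $R_K>0$, and there is a unique $\zeta\in\C^n$ such that, with $g_*=(\zeta,0)$,
\begin{equation}\label{expansion}
\Big|u(g)-(Q-1)\log\frac{\|g_*^{-1}*g\|}{R_K}\Big|\le C\Big(\frac{R}{\|g\|}\Big)^{4/3}\qquad\text{for }\|g\|\ge CR .
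\end{equation}
Moreover $|\zeta|\le CR$.
\end{theorem}

No regularity of $K$ and no global gradient bound are assumed. The theorem makes no claim about existence; it applies in particular to all the solutions constructed in \cite{PV}. We have not tried to optimize the exponent $4/3$. Since it exceeds $1$, the theorem determines the exact rate of convergence of the rescaled flow.

\begin{corollary}\label{rate}
In the setting of Theorem \ref{main} let $R(s)=R_Ke^{s/(Q-1)}$.
\begin{enumerate}
\item For $\|g\|\ge CR$ we have $\big|u(g)-(Q-1)\log(\|g\|/R_K)\big|\le CR/\|g\|$. This rate is optimal, because
\[
\limsup_{\|g\|\to\infty}\ \|g\|\,\Big|u(g)-(Q-1)\log\frac{\|g\|}{R_K}\Big|=(Q-1)|\zeta|
\]
and a left translation of $u$ by $(z_0,t_0)$ replaces $\zeta$ by $\zeta+z_0$.
\item For large $s$, every $g\in\Sigma_s$ satisfies $\big|\,\|g_*^{-1}*g\|-R(s)\big|\le CR^{4/3}R(s)^{-1/3}$. In particular $\delta_{1/R(s)}\Sigma_s\to\partial B_1$ in the Hausdorff distance as $s\to\infty$.
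\end{enumerate}
\end{corollary}

As the constant in \eqref{expansion} is universal, we also obtain uniqueness of the flow coming out of a point.

\begin{corollary}\label{liouville}
Let $\eps=0$ and let $u$ be a weak solution in $\He^n\setminus\{0\}$ which tends to $-\infty$ at the origin and to $+\infty$ at infinity. Then $u-(Q-1)\log\|g\|$ is constant.
\end{corollary}

In Euclidean space, convergence to a round sphere is due to Gerhardt \cite{Ge} and Urbas \cite{Ur} for star-shaped mean convex hypersurfaces. For weak solutions it is due to Huisken and Ilmanen \cite[Section 7]{HI}, who also proved the Euclidean form of Corollary \ref{liouville}. Benatti, Fogagnolo and Mazzieri \cite{BFM} treated asymptotically conical manifolds. These works use scale-invariant gradient bounds and the strong maximum principle, neither of which we have in $\He^n$. Nor can we appeal to a Minkowski inequality, since Fogagnolo, Pinamonti and Verzellesi \cite{FPV} showed that none holds in $\He^1$.

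Our proof compares $u$ with $U=(Q-1)\log\|\cdot\|$ through an integral identity (Lemma \ref{identity}), which controls the angle between their level sets. It uses the vector field formulation of the equation, for which see Maz\'on and Segura de Le\'on \cite{MS}. The identity gives convergence without a rate. The closest argument that we know is Garofalo's recent proof \cite{Ga} of the uniqueness of the fundamental solution of the $p$-Laplacian in Carnot groups for $1<p<Q$, which also exploits the finiteness of a monotonicity integral. That proof relies on H\"older estimates and on strict monotonicity of the operator, which we lack for $p=1$.

The rate is obtained by linearization, following the blow-up scheme of De Giorgi and Simon \cite{Si}. The main difficulty is to show that small multiples of $u-U$, once normalized, converge strongly to a solution of the linearized equation. This is most delicate for $n=1$. There the equation is of Kolmogorov type, and we gain compactness from the Kolmogorov kernel, as is done for kinetic equations in \cite{PP,GIMV}. Moreover, the characteristic points of the spheres then carry a boundary condition, which has to be extracted from the nonlinear problem. The limit equation is identified by an energy-dissipation argument in the spirit of Sandier and Serfaty \cite{SS}. Its slowest decaying solutions turn out to come from horizontal translations.

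The paper is organized as follows. Section 2 contains notation and preliminary facts. In Section 3 we prove two-sided bounds with universal constants, and in Section 4 the integral identity and the convergence. Section 5 is devoted to the linearization and Section 6 to the linear equation. The main results are proved in Section 7.

\section{Basic notations and preliminary results}

The group law is $(z,t)*(z',t')=(z+z',t+t'+\frac12\operatorname{Im}\bar z\cdot z')$, and $\delta_r(z,t)=(rz,r^2t)$. For $z=x+iy$ we set
\[
X_j=\partial_{x_j}-\tfrac{y_j}2\partial_t,\qquad Y_j=\partial_{y_j}+\tfrac{x_j}2\partial_t,\qquad T=\partial_t .
\]
The metric $|\cdot|_\eps$ makes $X_j,Y_j,\eps T$ orthonormal; when $\eps=0$ only horizontal vectors are considered. From now on we drop the index $\eps$ from gradients, norms and scalar products, and keep $\nabla_0$ for the horizontal gradient. Lipschitz means $d_\eps$-Lipschitz, and divergences are taken with respect to Lebesgue measure $dg$. We write
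\[
m=Q-1,\quad \rho=\|\cdot\|,\quad U=m\log\rho,\quad W=e^{-U},\quad \nn=\frac{\nabla U}{|\nabla U|},\quad \nn_0=\frac{\nabla_0U}{|\nabla_0U|},
\]
and we call $\{z=0\}$ the axis. Unless otherwise stated, constants depend only on $n$.

We use three standard facts. The first is the Sobolev inequality $\|\psi\|_{Q/m}\le C\int|\nabla_0\psi|$ for compactly supported $\psi$ \cite{CDG}. The second is the horizontal $L^1$ Poincar\'e inequality on balls \cite{Je}, and hence by chaining on annuli. The third is Rellich's theorem \cite{GN}: if a sequence of functions and its derivatives along smooth bracket generating vector fields are bounded in $L^1_{loc}$, then the sequence is precompact in $L^1_{loc}$.

\begin{lemma}\label{calib}
Let $u$ be a weak solution in $\Omega$. There is a measurable vector field $\nu$ such that
\begin{equation}\label{nu}
|\nu|\le1,\qquad \nabla u=|\nabla u|\,\nu,\qquad \dv\nu=|\nabla u|,\qquad \dv(e^{-u}\nu)=0,
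\end{equation}
where compactly supported Lipschitz test functions are allowed. If $u$ is a proper solution of \eqref{imcf}, then
\[
-\int e^{-u}\scal\nu{\nabla\psi}=\Capa_\eps(K)
\]
for every $\psi$ admissible for $\Capa_\eps(K)$. Moreover $|\{u<s\}|^{m/Q}\le Ce^s\Capa_\eps(K)$ for all $s>0$, so that $\Capa_\eps(K)>0$.
\end{lemma}

\begin{proof}
On integrable vector fields consider the sublinear functional
\[
p(F)=\int_{\{\nabla u\ne0\}}\frac{\scal{\nabla u}F}{|\nabla u|}+\int_{\{\nabla u=0\}}|F| .
\]
Taking $w=u+\theta\varphi$ in Definition \ref{def} and letting $\theta\downarrow0$ gives $-\int\varphi|\nabla u|\le p(\nabla\varphi)$. By the Hahn--Banach theorem there is a bounded $\nu$ with $\int\scal\nu{\nabla\varphi}=-\int\varphi|\nabla u|$ and $\int\scal\nu F\le p(F)$ for all $F$. This gives the first three relations in \eqref{nu}, and they imply the fourth.

Hence the flux $A=-\int e^{-u}\scal\nu{\nabla\psi}$ does not depend on $\psi$, and $A\le\Capa_\eps(K)$ because $u\ge0$. For $0<s<s'$ let $\psi$ be the piecewise linear function of $u$ which is $1$ on $\{u\le s\}$ and $0$ on $\{u\ge s'\}$. It is admissible, and $A=\int e^{-u}|\nabla\psi|\ge e^{-s'}\int|\nabla\psi|$. Letting $s'\downarrow0$ gives $A\ge\Capa_\eps(K)$. The Sobolev inequality with $s'=s+1$ gives the volume bound.
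\end{proof}

We say that $u$ is a \emph{normalized solution of size $R$} if $u=\tilde u+m\log R_K$, where $\tilde u$ is a proper solution of \eqref{imcf} with $K\subset B_R$ and $\eps\le R$. By Lemma \ref{calib} such a function satisfies
\begin{equation}\label{flux}
\int e^{-u}\scal\nu{\nabla\eta}=\omega,\qquad |\{u<s\}|\le Ce^{Qs/m}\quad\text{for all }s\in\R,
\end{equation}
whenever $\eta$ is smooth, $\eta=0$ on $B_R$ and $\eta=1$ near infinity. The function $u\circ\delta_r-m\log r$ is a normalized solution of size $R/r$ for the parameter $\eps/r$. The translate $u(g_0*\cdot)$ is a normalized solution of size $R+\|g_0\|$.

Off the axis we use a variant of the polar coordinates of Kor\'anyi and Reimann \cite{KR}:
\[
|z|^2+4it=e^{2\tau+i\phi},\qquad z=e^\tau(\cos\phi)^{1/2}e^{i\phi/2}\xi,\qquad \tau\in\R,\quad|\phi|<\tfrac\pi2,\quad\xi\in S^{2n-1}.
\]
Thus $\rho=e^\tau$, and $\phi$ extends smoothly to $\He^n\setminus\{0\}$. Let $\Theta$ generate the rotations $\xi\mapsto e^{i\vartheta}\xi$. Let $\nabla_b$ be the gradient along the contact distribution $\Theta^\perp$ of $S^{2n-1}$, which is trivial if $n=1$. We set
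\[
\N=\partial_\tau+\tan\phi\,\Theta,\qquad \kappa=n-\tfrac12,\qquad \mu=\cos^\kappa\phi,\qquad d\mathfrak m=\mu\,d\tau\,d\phi\,d\xi .
\]
Along the horizontal lift of $p\in\C^n$, the derivative of $|z|^2+4it$ is $2\bar z\cdot p$. It follows that $\N$ and $2\partial_\phi$ are the lifts of $(1+i\tan\phi)z$ and $(i-\tan\phi)z$, while the vectors $p$ with $\bar z\cdot p=0$ lift to the contact directions. Therefore
\begin{gather}
|\nabla_0\psi|^2=\frac{\cos\phi}{\rho^2}\Big((\N\psi)^2+4(\partial_\phi\psi)^2+\frac{|\nabla_b\psi|^2}{\cos^2\phi}\Big),\qquad dg=\tfrac14\rho^Q\cos^{n-1}\phi\,d\tau\,d\phi\,d\xi,\label{polar}\\
|\nabla_0U|=\frac{m|z|}{\rho^2},\qquad \nn_0=\frac{|z|}{\rho^2}\,\N,\qquad W\frac{|z|}{\rho^2}\,dg=\tfrac14\,d\mathfrak m .\label{polar2}
\end{gather}
In particular $\dv(W\nn_0)=0$ in $\He^n\setminus\{0\}$, since $\int\N\psi\,d\mathfrak m=0$ for every test function. Integrating $(G\mu\sin\phi)'$ gives the Hardy inequality
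\begin{equation}\label{hardy}
\int\frac G{\cos\phi}\,\mu\,d\phi\le C\int(G+|G'|)\,\mu\,d\phi
\end{equation}
for absolutely continuous $G\ge0$ on $[-\frac\pi2,\frac\pi2]$.

For $\eps>0$ the function $U$ is only an approximate solution. Its error is
\[
\E=W^{-1}\dv(W\nn)=\dv\nn-|\nabla U| ,
\]
which vanishes when $\eps=0$.

\begin{lemma}\label{error}
In $\{\rho\ge\eps\}$ the function $|\nabla U|$ is comparable to $(|z|+\eps)/\rho^2$, and
\[
|\E|+\big(|\nabla U|-|\nabla_0U|\big)\le\frac{C\eps^2}{\rho^2(|z|+\eps)} .
\]
\end{lemma}

\begin{proof}
We have $TU=2m\rho^{-2}\sin\phi$, so $|\nabla U|^2=m^2\rho^{-4}(|z|^2+4\eps^2\sin^2\phi)$. This gives the assertions on $|\nabla U|$, and also $|T|\nabla U||\le C\rho^{-2}|\nabla U|$. With $\theta=|\nabla_0U|/|\nabla U|$ we have $\nn=\theta\nn_0+\eps^2(TU/|\nabla U|)T$ and $\N\theta=\theta(1-\theta^2)$. Hence
\[
\E=\frac{|z|}{\rho^2}\,\theta(1-\theta^2)+\frac{\eps^2}W\,T\Big(\frac{W\,TU}{|\nabla U|}\Big).
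\]
Since $1-\theta^2\le C\eps^2/(|z|+\eps)^2$, the first term obeys the stated bound. The second is at most $C\eps^2\rho^{-4}/|\nabla U|$.
\end{proof}

\section{Two-sided bounds with universal constants}

In this section we show that $u-U$ is bounded independently of the shape of $K$, and that its integral norms control its supremum. Both facts come from Moser's iteration, which is applied to $p$-harmonic functions in \cite[Sections 4 and 5]{PV} and is performed here directly for $p=1$.

\begin{lemma}\label{moser}
Let $\eps\le1$ and let $D$ be a Euclidean ball of radius $r\le1$ and centre $g_0$. Let $v\ge0$ be Lipschitz in $D$, and suppose that
\begin{equation}\label{cacc1}
\int\eta|\nabla v^j|\le M\int v^j|\nabla\eta|\qquad\text{for all }j\ge1\text{ and }0\le\eta\in C_c^\infty(D).
\end{equation}
Then $v(g_0)\le Cr^{-Q}\int_Dv$, where $C$ depends only on $n$, $M$ and a bound for $\|g_0\|$.

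If $u$ is a weak solution near $\overline D$, then for $s\in\R$, $q\ge1$ and $\beta>1$ the functions
\[
(u-s)_+^q,\qquad (s-u)_+^q,\qquad e^{-\beta u}
\]
satisfy \eqref{cacc1} with $M=1$, $M=\exp(\operatorname{osc}_Du)$ and $M=\beta/(\beta-1)$ respectively.
\end{lemma}

\begin{proof}
Let $D_i$ be the concentric ball of radius $(1+2^{-i})r/2$ and let $\gamma=Q/m$. The Sobolev inequality and \eqref{cacc1} give
\[
\|v\|_{L^{\gamma^{i+1}}(D_{i+1})}\le(C2^i/r)^{\gamma^{-i}}\|v\|_{L^{\gamma^i}(D_i)} .
\]
Since $\sum_{i\ge0}\gamma^{-i}=Q$, the first assertion follows. For the three examples, test with $\eta v^j$ the relations $\dv\nu\ge0$, $\dv(e^{-u}\nu)=0$ and $\dv\nu=|\nabla u|$ respectively. In each case $\scal\nu{\nabla v^j}=\pm|\nabla v^j|$, and in the last one $|\nabla v^j|=j\beta v^j|\nabla u|$.
\end{proof}

\begin{proposition}\label{bound}
Every normalized solution of size $R$ satisfies $|u-U|\le C$ in $\{\rho\ge8R\}$.
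\end{proposition}

\begin{proof}
By scaling, it suffices to bound $|u|$ on $\{\rho=1\}$ when $R\le1/8$. Let $A=\{\frac12\le\rho\le2\}$ and fix $\beta\in(1,Q/m)$. The volume bound in \eqref{flux} gives $\int_{B_4}e^{-\beta u}\le C$, so $u\ge-C$ on $A$ by Lemma \ref{moser}. The flux identity in \eqref{flux} gives $\int_Ae^{-u}\ge1/C$. Together these show that $u\le C$ on a subset of $A$ of measure at least $1/C$.

Testing $\dv\nu=|\nabla u|$ with a cut-off function gives $\int_{\{1/4<\rho<4\}}|\nabla u|\le C$. By the Poincar\'e inequality $\int_A|u|\le C$. Lemma \ref{moser} applied to $u_+$ now gives $u\le C$ on $\{\rho=1\}$.
\end{proof}

\begin{lemma}\label{interp}
Let $u$ be a normalized solution of size $R\le1$. Let $\K$ be a compact subset of an open set $\mathcal O\Subset\{\rho>8R\}$, and let $V$ have Euclidean Lipschitz constant $L$ in $\mathcal O$. If $q\ge1$ and $\|u-V\|_{L^q(\mathcal O)}\le1$, then
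\[
\sup_{\K}|u-V|\le C\|u-V\|_{L^q(\mathcal O)}^{q/(q+Q)},\qquad C=C(n,q,L,\K,\mathcal O).
\]
\end{lemma}

\begin{proof}
Let $g_0\in\K$ and let $D\Subset\mathcal O$ be a Euclidean ball of radius $r\le r_0(\K,\mathcal O)$ centred at $g_0$. On $D$ the functions $(u-V(g_0)-Lr)_+^q$ and $(V(g_0)-Lr-u)_+^q$ are at most $|u-V|^q$. By Lemma \ref{moser} and Proposition \ref{bound},
\[
|u-V|(g_0)\le Lr+Cr^{-Q/q}\|u-V\|_{L^q(\mathcal O)} .
\]
It remains to choose $r=r_0\|u-V\|_{L^q(\mathcal O)}^{q/(q+Q)}$.
\end{proof}

\section{A monotonicity formula and convergence at infinity}

Given a normalized solution $u$, we set
\[
f=u-U,\qquad b=1-\scal\nu\nn\in[0,2],\qquad \D=b\,(|\nabla u|+|\nabla U|).
\]
From \eqref{nu} we obtain
\begin{equation}\label{elem}
|\nu-\nn|^2\le2b,\qquad \scal{\nu-\nn}{\nabla f}=\D,\qquad |\nabla u|\le\scal\nn{\nabla f}+|\nabla U|+\D .
\end{equation}
If $V\perp\nn$, that is, if $V$ is tangent to the Kor\'anyi spheres, then
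\begin{equation}\label{tang}
Vf=|\nabla u|\scal{\nu-\nn}V,\qquad\text{and so}\qquad |Vf|\le|V|\sqrt{2|\nabla u|\D}.
\end{equation}
The rest of the paper is based on the following identity.

\begin{lemma}\label{identity}
For $\Phi\in C^2(\R)$, evaluated at $f$, we have in $\Omega\setminus\{0\}$
\begin{equation}\label{id}
\dv\Big(W\big(\Phi\,\nn-\Phi'(\nu-\nn)\big)\Big)=-W(\Phi'+\Phi'')\,\D+W(\Phi+\Phi')\,\E .
\end{equation}
The component along $\nn$ of the vector field on the left is $W(\Phi+\Phi'b)$.
\end{lemma}

\begin{proof}
We have $\dv(W\nn)=W\E$ and $\dv(W\nu)=W(|\nabla u|-\scal\nu{\nabla U})=W\scal\nu{\nabla f}$. By the product rule, the left-hand side of \eqref{id} is $W$ times
\[
(\Phi+\Phi')\E+\Phi'\scal\nn{\nabla f}-\Phi'\scal\nu{\nabla f}-\Phi''\scal{\nu-\nn}{\nabla f}.
\]
The claim follows from \eqref{elem}.
\end{proof}

\begin{proposition}\label{conv}
For every $\theta>0$ there is $r_\theta$, depending only on $n$ and $\theta$, such that every normalized solution of size $1$ satisfies $|u-U|\le\theta$ in $\{\rho\ge r_\theta\}$.
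\end{proposition}

\begin{proof}
Let $A_r=\{r\le\rho\le2r\}$ and $A_r'=\{r/2<\rho<4r\}$. Let $\eta_r=\eta(\rho/r)$, where $\eta$ increases smoothly from $0$ to $1$ on $[1,2]$. We choose $\Phi(f)=e^{-f}-1+f\ge0$, for which $\Phi'+\Phi''=1$ and $\Phi+\Phi'=f$, and we put
\[
I(r)=\int W|\nabla\eta_r|(\Phi+\Phi'b).
\]
For $r\ge8$, Proposition \ref{bound} gives $|I(r)|\le C\sup_{A_r}|f|\le C$ and $I(r)\ge-C\int_{A_r}W\D$. Testing \eqref{id} with $\eta_r-\eta_{r'}$, $r'>r$, yields
\[
I(r)-I(r')=\int(\eta_r-\eta_{r'})\,W(\D-f\E).
\]
By Lemma \ref{error}, $\int_{\{\rho>r\}}W|\E|\le Cr^{-2}$. Hence $W\D$ is integrable at infinity, so that $\liminf_{r'\to\infty}I(r')\ge0$, and
\begin{equation}\label{tail}
\int_{\{\rho>2r\}}W\D\le C\sup_{A_r}|f|+Cr^{-2}\le C .
\end{equation}

We claim that for every $\theta>0$ there is $\theta'>0$ such that
\begin{equation}\label{claim}
r\ge1/\theta'\quad\text{and}\quad\int_{A_r'}W\D\le\theta'\qquad\Longrightarrow\qquad\sup_{A_r}|f|\le\theta .
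\end{equation}
If not, rescaling gives normalized solutions $u_k$, with sizes tending to zero, such that $\int_{A_1'}\D_k\to0$ and $\sup_{A_1}|f_k|>\theta$. On $A_1'$ the functions $f_k$ are bounded and $\int|\nabla u_k|\le C$. So a subsequence of $f_k$ converges in $L^1(A_1')$ to some $f_\infty$.

By \eqref{elem}, $\nu_k\to\nn_0$ in measure. Hence $|\nabla u_k|=\dv\nu_k$ converges weakly, as a measure, to $\dv\nn_0=|\nabla_0U|$. In
\[
\nabla f_k=|\nabla u_k|(\nu_k-\nn)+(|\nabla u_k|-|\nabla U|)\,\nn
\]
the first term tends to zero in $L^1$, by \eqref{elem} and the Cauchy--Schwarz inequality. The second tends to zero in distributions off the axis. The complement of the axis in $A_1'$ is connected, so $f_\infty$ is constant. Passing to the limit in the flux identity \eqref{flux} and using \eqref{polar2}, we find $e^{-f_\infty}\omega=\omega$. Thus $f_\infty=0$, and Lemma \ref{interp} gives $f_k\to0$ uniformly on $A_1$. This contradiction proves \eqref{claim}.

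Given $\theta$, let $\theta'$ be as in \eqref{claim}. Choose $\theta_1>0$ so small that the middle term of \eqref{tail} is at most $\theta'$ when $\sup_{A_r}|f|\le\theta_1$ and $r\ge1/\theta_1$. Let $\theta_1'\le\min\{\theta_1,\theta',1/32\}$ correspond to $\theta_1$ in \eqref{claim}. By the bound $C$ in \eqref{tail}, among the first $C/\theta_1'$ dyadic radii larger than $1/\theta_1'$ there is one, $r_1$, with $\int_{A'_{r_1}}W\D\le\theta_1'$. Then $\sup_{A_{r_1}}|f|\le\theta_1$, and so $\int_{\{\rho>2r_1\}}W\D\le\theta'$. Now \eqref{claim} applies to every $r\ge4r_1$.
\end{proof}

\section{Linearization at the flow of Kor\'anyi spheres}

From now on we fix
\[
q=32Q,\qquad\sigma=\tfrac{11}8,\qquad\text{so that}\qquad\frac{\sigma q}{q+Q}=\frac43\quad\text{and}\quad1<\sigma<\frac75 .
\]

\begin{definition}\label{adm}
A function $h\in L^2_{loc}(\He^n\setminus\{0\})$ is an admissible solution of the linearized equation if the following conditions hold.
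\begin{itemize}
\item[(a)] On bounded $\tau$-intervals, $\int\big((\partial_\phi h)^2+\cos^{-2}\phi\,|\nabla_bh|^2\big)\,d\mathfrak m<\infty$.
\item[(b)] For all $\psi\in C_c^\infty(\He^n\setminus\{0\})$,
\[
\int\big(m\,h\,\N\psi-4\,\partial_\phi h\,\partial_\phi\psi-\cos^{-2}\phi\,\nabla_bh\cdot\nabla_b\psi\big)\,d\mathfrak m=0 .
\]
\item[(c)] For a.e.\ $\tau$, $\int h\,\mu\,d\phi\,d\xi=0$.
\item[(d)] If $n=1$ and $\xi=e^{i\vartheta}$, then for every integer $\ell\ne0$ and a.e.\ $\tau$ the function $\int he^{-i\ell\vartheta}d\vartheta$ vanishes at $\phi=\pm\frac\pi2$.
\end{itemize}
\end{definition}

The boundary values in (d) exist by (a), because $1/\mu$ is integrable when $n=1$. The aim of this section is the following result.

\begin{proposition}\label{linearize}
Let $u_k$ be normalized solutions for parameters $\eps_k$, with sizes tending to zero. Let $\alpha_k>0$ satisfy $\alpha_k\to0$ and $\eps_k^2/\alpha_k\to0$. Suppose that $h_k=(u_k-U)/\alpha_k$ is bounded in $L^q_{loc}(\He^n\setminus\{0\})$. Then a subsequence of $h_k$ converges in $L^q_{loc}(\He^n\setminus\{0\})$ to an admissible solution of the linearized equation.
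\end{proposition}

We keep these assumptions until the end of the section and mostly omit the index $k$, which is taken large. In particular $\eps^2\le\alpha$. Constants may depend on the sequence and on the compact subset of $\He^n\setminus\{0\}$ under consideration, but not on $k$. By Lemma \ref{interp}, on compact sets
\begin{equation}\label{small}
|f|\le C\alpha^{1/2}\le\tfrac12 .
\end{equation}

\begin{lemma}\label{energy}
For $j\in\{2,q\}$ and every compact set $\K\subset\He^n\setminus\{0\}$,
\[
\int_{\K}\Big(f^{j-2}\D+f^j|\nabla u|+\frac{f^j}{|z|}\Big)\le C\alpha^j .
\]
\end{lemma}

\begin{proof}
Let $\eta=\eta(\rho)$ be a cut-off function. Denote by $I_1,I_2,I_3$ the integrals of the three terms against $\eta^2$. They are finite, because $u$ is locally Lipschitz and $1/|z|$ is locally integrable.

We test \eqref{id} for $\Phi=f^j$ with $\eta^2$. Here $\Phi'+\Phi''\ge f^{j-2}$. Since $b\le2$ and $b|\nabla\rho|\le C\D$, for every $\theta>0$ we have
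\[
\eta|f|^{j-1}b|\nabla\rho|\le\theta\eta^2f^{j-2}\D+C_\theta f^j .
\]
Absorbing the first term, and using Lemma \ref{error} and H\"older's inequality, we get
\[
I_1\le C\alpha^j+C\eps^2\int\eta^2\frac{|f|^{j-1}}{|z|}\le C\alpha^j+C\alpha I_3^{1-1/j}.
\]
Next we multiply the last inequality in \eqref{elem} by $\eta^2f^j$ and integrate $\eta^2\scal\nn{\nabla f^{j+1}}$ by parts. As $\dv\nn$ is bounded by Lemma \ref{error}, this gives $I_2\le C(\alpha^j+I_1)$.

Finally we apply \eqref{hardy} to $G=f^j$ and integrate in $\tau$ and $\xi$. By \eqref{polar} and \eqref{tang},
\[
I_3\le C\alpha^j+C\int\eta^2|f|^{j-1}\sqrt{|\nabla u|\D}\le C\alpha^j+C\sqrt{I_1I_2}\le C(\alpha^j+I_1).
\]
The three inequalities and Young's inequality give the result.
\end{proof}

\begin{lemma}\label{compact}
The sequence $h_k$ is precompact in $L^q_{loc}(\He^n\setminus\{0\})$.
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, $\int_{\K\cap\{|z|<y\}}h_k^q\le Cy$. It is therefore enough to prove that $G=|h_k|^{q-1}h_k$ is precompact in $L^1$ on compact sets disjoint from the axis. We work on such a set, and $\|\cdot\|_1$ denotes the $L^1$ norm there.

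On this set $|\nabla U|\ge1/C$, and the coordinate components of $\nn-\nn_0$ are $O(\eps^2)$. Moreover $\Theta$ differs from a horizontal field by $-\frac12|z|^2T$. Hence the vectors $V\perp\nn$ are the combinations of $\partial_\phi$, of the contact directions and of $\eps\Theta$, and $|V|$ is comparable to the size of the coefficients (the last one being absent if $\eps=0$). By \eqref{tang} and Lemma \ref{energy},
\begin{equation}\label{G1}
\|G\|_1+\|\partial_\phi G\|_1+\|\nabla_bG\|_1+\|\eps\Theta G\|_1\le C,\qquad\|\N G\|_1\le C\alpha^{-q}.
\end{equation}
The last bound uses only $\|\nabla u\|_1\le C$.

We apply \eqref{id} with $\Phi=\alpha^{-q}|f|^{q-1}f$, and put $B=\Phi'(f)(\nu-\nn)$. By Lemma \ref{energy}, the right-hand side of \eqref{id} and $B$ are bounded in $L^1$. By \eqref{small},
\[
\|\scal B\nn\|_1\le C\alpha^{-q}\int|f|^{q-1}\D\le C\alpha^{1/2}.
\]
In polar coordinates \eqref{id} thus reads
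\begin{equation}\label{G2}
\N\widehat G=\partial_\phi S_1+\dv_\xi S_2+\eps\Theta S_3+S_0,\qquad\sum_i\|S_i\|_1\le C,\qquad\|\widehat G-G\|_1\le C\alpha^{1/2},
\end{equation}
where $\widehat G=(1+O(\eps^2))(G-\scal B\nn)$ and $S_2$ is a contact field. The weight $\mu$ has been absorbed in the $S_i$, which is possible as $\N\mu=0$. Multiplying by a cut-off function preserves \eqref{G1} and \eqref{G2}, so we may assume that all functions have compact support in a fixed set.

\emph{The case $n\ge2$.} The field $\partial_\phi$ and the contact fields are bracket generating in the variables $(\phi,\xi)$. Let $M_\theta$ be the heat semigroup of $\R\times S^{2n-1}$ in these variables. By Rellich's theorem and \eqref{G1}, $\|G-M_\theta G\|_1\to0$ as $\theta\to0$, uniformly in $k$. For fixed $\theta$, \eqref{G2} shows that $M_\theta\widehat G$ is bounded in $W^{1,1}$ with respect to all the variables. Since $\|\widehat G-G\|_1\to0$, precompactness follows.

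\emph{The case $n=1$.} Put $\xi=e^{i\vartheta}$ and $v=\tan\phi$, so that $\N=\partial_\tau+v\partial_\vartheta$. After localizing in $\vartheta$, we work in $\R^3$, and \eqref{G1} and \eqref{G2} hold with $\partial_v$ in place of $\partial_\phi$ and $S_2=0$. The operator $\mathcal L=-\N+\partial_v^2+\eps^2\partial_\vartheta^2$ generates the semigroup
\[
P_\theta F(\tau,\vartheta,v)=\iint F(\tau-\theta,\vartheta',v')\,\gamma_\theta(\vartheta'-\vartheta+\theta v,\,v'-v)\,d\vartheta'dv',
\]
where $\gamma_\theta$ is the centred Gaussian density with covariance
\[
\begin{pmatrix}\frac23\theta^3+2\eps^2\theta&-\theta^2\\-\theta^2&2\theta\end{pmatrix}.
\]
The kernel $\gamma_\theta$ is the convolution, in its first variable, of the kernel for $\eps=0$ with a Gaussian of variance $2\eps^2\theta$. Differentiating the appropriate factor shows that, for $D\in\{\partial_v,\eps\partial_\vartheta\}$,
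\[
\|P_\theta F\|_1\le\|F\|_1,\qquad\|P_\theta DF\|_1\le C\theta^{-1/2}\|F\|_1,\qquad\|P_\theta D^2F\|_1\le C\theta^{-1}\|F\|_1 .
\]
By \eqref{G2},
\[
\mathcal L\widehat G=\partial_v(\partial_vG-S_1)+\eps\partial_\vartheta(\eps\partial_\vartheta G-S_3)-S_0+(\partial_v^2+\eps^2\partial_\vartheta^2)(\widehat G-G).
\]
Let $\theta_0=\alpha^{2q}<\theta<1$. Integrating $\frac d{d\theta}P_\theta\widehat G=P_\theta\mathcal L\widehat G$ gives
\[
\|P_\theta\widehat G-P_{\theta_0}\widehat G\|_1\le C\theta^{1/2}+C\alpha^{1/2}|\log\theta_0| .
\]
In the same way, \eqref{G1} alone gives $\|P_{\theta_0}G-G\|_1\le C\theta_0\alpha^{-q}+C\theta_0^{1/2}$. Hence
\[
\|P_\theta G-G\|_1\le C\theta^{1/2}+C\alpha^{1/2}|\log\alpha| .
\]
Average $P_{\theta'}$ over $\theta'\in(\theta,2\theta)$ with a smooth compactly supported weight. The resulting operator has a smooth kernel, whose derivatives are locally bounded uniformly in $k$. It therefore maps our sequence to a precompact subset of $L^1_{loc}$. Letting first $k\to\infty$ and then $\theta\to0$ completes the proof.
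\end{proof}

We pass to a subsequence such that $h_k\to h$ in $L^q_{loc}$.

\begin{lemma}\label{limit}
The limit $h$ satisfies conditions {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, the fields $\Xi_k=(\nu-\nn)/\alpha$ are locally bounded in $L^2(|z|\,dg)$. Let $\Xi$ be a weak limit of their horizontal parts. Since $\scal{\Xi_k}\nn=-b/\alpha\to0$ in $L^1_{loc}(|z|\,dg)$, we have $\Xi\perp\nn_0$. We use \eqref{id} with $\Phi=f/\alpha$. Its right-hand side is $O(\alpha+\eps^2/\alpha)$ in $L^1_{loc}$, and $1/|z|$ is locally integrable. Therefore
\begin{equation}\label{limeq}
\dv\big(W(h\nn_0-\Xi)\big)=0\qquad\text{in }\He^n\setminus\{0\}.
\end{equation}
Let $\nabla^\perp$ denote the component of $\nabla_0$ orthogonal to $\nn_0$. We claim that, off the axis,
\begin{equation}\label{Xi}
\nabla^\perp h=|\nabla_0U|\,\Xi .
\end{equation}
In view of \eqref{polar} and \eqref{polar2}, this gives (a) and turns \eqref{limeq} into (b).

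Let $\chi\ge0$ be a test function supported off the axis. From \eqref{id} with $\Phi=f^2/(2\alpha^2)$ and from \eqref{small} we get
\[
\lim_k\alpha^{-2}\int\chi W\D=\int W\scal{\tfrac12h^2\nn_0-h\,\Xi}{\nabla_0\chi}=:I .
\]
Let $V\perp\nn_0$ be a smooth horizontal field. Then also $V\perp\nn$, and by \eqref{elem} and \eqref{tang}
\[
\alpha^{-2}\D\ge\tfrac12|\Xi_k|^2(|\nabla u|+|\nabla U|)\ge Vh_k-\tfrac12|V|^2|\nabla u|+\tfrac12|\Xi_k|^2|\nabla_0U| .
\]
Moreover $|\nabla u|=\dv\nu\to|\nabla_0U|$ in distributions. We pass to the limit and take the supremum over $V$. This shows that $\nabla^\perp h\in L^2_{loc}$ off the axis and that
\begin{equation}\label{lower}
I\ge\frac12\int\chi W\Big(\frac{|\nabla^\perp h|^2}{|\nabla_0U|}+|\Xi|^2|\nabla_0U|\Big).
\end{equation}

On the other hand, testing \eqref{limeq} with $\chi h$ and using $\dv(W\nn_0)=0$ gives
\begin{equation}\label{chain}
I=\int\chi W\scal\Xi{\nabla^\perp h}.
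\end{equation}
To justify this, note that \eqref{limeq} and the condition $\Xi\perp\nn_0$ are invariant under dilations and under the unitary group acting on $z$. Averaging the pair $(h,\Xi)$ against an approximate identity on this group gives solutions which are smooth in $(\tau,\xi)$. For them $\N h\in L^2_{loc}$ off the axis, so \eqref{chain} holds. It passes to the limit, since the averages of $h$, $\nabla^\perp h$ and $\Xi$ converge in $L^2_{loc}$ off the axis. Comparing \eqref{lower} with \eqref{chain} proves \eqref{Xi}.

For (c), let $\eta=\eta(\tau)$ increase from $0$ to $1$ on a bounded interval. By \eqref{flux}, $\int W|\nabla\eta|e^{-f}(1-b)=\omega$. By \eqref{polar2} and Lemma \ref{error}, $\int W|\nabla\eta|=\omega+O(\eps^2)$. Expanding the exponential and using Lemma \ref{energy}, we obtain $\int W|\nabla\eta|f=O(\alpha^2+\eps^2)=o(\alpha)$. Hence $\int\eta'h\,d\mathfrak m=0$ for all such $\eta$.
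\end{proof}

The next lemma completes the proof of Proposition \ref{linearize}.

\begin{lemma}
If $n=1$, the limit $h$ satisfies condition {\rm(d)}.
\end{lemma}

\begin{proof}
We work near one of the endpoints $\phi=\pm\frac\pi2$, with $\tau$ in a bounded interval, and put $x=\cos\phi$. Then $|z|$ is comparable to $x^{1/2}$, and $dg$ to $d\tau\,d\phi\,d\vartheta$. We first show that, for $0<y<\frac14$,
\begin{equation}\label{tube}
\int_{\{x<y\}}(|\nabla u|+|\nabla U|)\le C(y^{3/2}+\eps y+\alpha^2).
\end{equation}
Let $\chi=\chi_1(\tau)\chi_2(x/y)$ be a cut-off function supported in $\{x<2y\}$. Since $\nabla_0U\perp\nabla_0\phi$ and $|T\phi|\le Cx$, we have $|\scal\nn{\nabla\phi}|\le C\eps x$. With Lemma \ref{error}, this gives $|\dv(\chi\nn)|+\chi|\nabla U|\le C(y^{1/2}+\eps)$. We multiply the last inequality in \eqref{elem} by $\chi$ and integrate by parts. Then \eqref{tube} follows from \eqref{small} and Lemma \ref{energy}.

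Fix $\eta\in C_c^\infty(\R)$ and $\ell\ne0$, and set
\[
F(\phi)=\iint f\,\eta(\tau)e^{-i\ell\vartheta}\,d\tau\,d\vartheta,\qquad y_0=\alpha^{4/3}.
\]
We have $\tan\phi\,\partial_\vartheta f=\N f-\partial_\tau f$ and $|\N f|\le Cx^{-1/2}|\nabla_0f|$. Integrating by parts in $\vartheta$ and $\tau$ gives
\[
|F|\le Cx+Cx^{1/2}\iint|\nabla_0f|\,d\tau\,d\vartheta .
\]
By \eqref{tube}, the average of $|F|$ over $\{y_0<x<2y_0\}$ is therefore at most
\[
C\big(y_0+\eps y_0^{1/2}+\alpha^2y_0^{-1/2}\big)\le C\alpha^{7/6}.
\]
By \eqref{tang}, $|\partial_\phi f|\le Cx^{-1/2}\sqrt{|\nabla u|\D}$. Using Lemma \ref{energy} and summing \eqref{tube} over dyadic scales, we find
\[
\int_{\{y_0<x<y\}}|F'|\,d\phi\le C\alpha\Big(\int_{\{y_0<x<y\}}\frac{|\nabla u|}x\Big)^{1/2}\le C\alpha\big(y^{1/2}+\eps|\log y_0|+\alpha^{2/3}\big)^{1/2}.
\]
Thus $\limsup_k|F(\phi)|/\alpha\le Cx^{1/4}$, and so $|\iint h\,\eta e^{-i\ell\vartheta}\,d\tau\,d\vartheta|\le Cx^{1/4}$ for a.e.\ $\phi$ near the endpoint. As $\eta$ is arbitrary, (d) follows.
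\end{proof}

\section{A Liouville theorem for the linearized equation}

For a function $F$ and $r>0$ we write $\|F\|_r=\|F\circ\delta_r\|_{L^q(\{1<\rho<4\})}$. We call $r$ dyadic if it is an integer power of $2$.

\begin{proposition}\label{linear}
Let $h$ be an admissible solution of the linearized equation such that $\|h\|_r\le Cr^{-\sigma}$ for all dyadic $r\le1$. Then there is $p\in\C^n$ such that
\[
h=\re\frac{\bar p\cdot z}{|z|^2+4it}.
\]
\end{proposition}

\begin{proof}
We expand $h$ in spherical harmonics on $S^{2n-1}$. A harmonic $Y$ of bidegree $(j_1,j_2)$ satisfies $\Theta Y=i\ell Y$ with $\ell=j_1-j_2$. Subtracting $\Theta^2$ from the Laplacian of the sphere shows that $Y$ is an eigenfunction of $\nabla_b^*\nabla_b$, with eigenvalue
\[
\Lambda=4j_1j_2+2(n-1)(j_1+j_2).
\]
By (b), the coefficient $y(\tau,\phi)=\int h\overline Y\,d\xi$ solves
\[
m\,\partial_\tau y+Ay=0,\qquad Ay=-\frac4\mu(\mu y')'+\frac\Lambda{\cos^2\phi}\,y+im\ell\tan\phi\;y,
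\]
where primes denote $\partial_\phi$. By assumption, $\|y(\tau)\|_{L^2(\mu)}\le Ce^{-\sigma\tau}$ along a sequence $\tau\to-\infty$.

\emph{Step 1: $Y$ is constant.} In (b) we may use test functions of $(\tau,\phi)$ which are smooth up to $\phi=\pm\frac\pi2$. The orthogonal polynomials in $\sin\phi$ for the weight $\mu$ form a complete system of eigenfunctions of $A$, with eigenvalues $4j(j+\kappa)$, $j\ge0$. The $j$-th coefficient of $y$ is thus a multiple of $e^{-4j(j+\kappa)\tau/m}$. It vanishes by (c) if $j=0$. It vanishes by the growth bound if $j\ge1$, because $4(1+\kappa)=2m$.

\emph{Step 2: the operator for nonconstant $Y$.} Let $\mathcal V$ be the closure of $C_c^\infty(-\frac\pi2,\frac\pi2)$ for the norm given by
\[
\int\big(|y|^2+|y'|^2+\Lambda\cos^{-2}\phi\,|y|^2\big)\mu\,d\phi .
\]
Then $y\in L^2_{loc}(\R;\mathcal V)$. Indeed, if $n\ge2$ then $\Lambda>0$, and cutting off near the endpoints shows that every function of finite norm lies in $\mathcal V$. If $n=1$, conditions (a) and (d) give $y=o(\cos^{1/4}\phi)$, and the same cut-off works.

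By \eqref{hardy}, $\int|y|^2\cos^{-1}\phi\,\mu\le C\|y\|_{L^2(\mu)}\|y\|_{\mathcal V}$. So the form associated with $A$ is closed and sectorial on $\mathcal V$, and $\mathcal V$ embeds compactly in $L^2(\mu)$. By the standard theory \cite{Ka,EN}, $A$ has discrete spectrum, $-A$ generates an analytic semigroup, and $y(\tau)=e^{-(\tau-\tau')A/m}y(\tau')$ for $\tau>\tau'$. On the spectral subspace of the eigenvalues with $\re\lambda\ge\frac75m$, this semigroup decays like $e^{-\sigma'(\tau-\tau')}$ for every $\sigma'<\frac75$. Letting $\tau'\to-\infty$, we see that the component of $y$ in that subspace vanishes.

\emph{Step 3: the eigenvalues.} Let $Ay=\lambda y$ with $0\ne y\in\mathcal V$. The endpoints are regular singular points of this equation, with indicial equation $4a(a+\kappa-1)=\Lambda$. Let $a\ge\frac12$ be the larger root. The other root is $1-\kappa-a$, and a solution with that exponent is not in $\mathcal V$: its norm is infinite if $n\ge2$, and its boundary value is nonzero if $n=1$. Hence $y=w\cos^a\phi$ with $w$ smooth on the closed interval. Put
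\[
\gamma=2a+\kappa>1,\qquad\beta=\frac{m\ell}{4\gamma},\qquad\lambda_1=\lambda-4a(a+\kappa).
\]
The equation becomes
\[
A_1w:=-4w''+4\gamma\tan\phi\,(w'+i\beta w)=\lambda_1w .
\]
As in the Darboux factorization method, we differentiate it. The function $w_1=w'+i\beta w$ satisfies
\[
A_1w_1+4\gamma\cos^{-2}\phi\,w_1=\lambda_1w_1 .
\]
Multiplying by $\bar w_1\cos^\gamma\phi$, integrating and taking real parts gives $\re\lambda_1\ge4\gamma$, unless $w_1=0$. If $w_1=0$, then $w$ is a multiple of $e^{-i\beta\phi}$ and $\lambda_1=4\beta^2$. In either case $\re\lambda\ge4a(a+\kappa)=\Lambda+4a$.

Suppose that $n\ge2$ and $j_1+j_2\ge2$. Then $\Lambda\ge4(n-1)$, so $a\ge\frac34$ and $\re\lambda\ge4n-1\ge\frac75m$.

In all remaining cases $\Lambda=2(n-1)$ and $\ell\ne0$, so $a=\frac12$, $\gamma=\frac m2$ and $\beta=\frac\ell2$. Then either $\re\lambda\ge2n+2m$ or $\lambda=2n+\ell^2$. The case $|\ell|\ge2$ occurs only for $n=1$, and it gives $\lambda\ge2m$.

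So the only eigenvalue with $\re\lambda<\frac75m$ is $\lambda=m$. It occurs for $j_1+j_2=1$, with eigenfunction $y_0=(\cos\phi)^{1/2}e^{-i\ell\phi/2}$, $\ell=\pm1$. It has no Jordan block, because $A$ is symmetric for the bilinear pairing $\int y_1y_2\,\mu$ and $\int y_0^2\,\mu=\int\cos^{n+3/2}\phi\ne0$.

We conclude that $h$ is a linear combination of the functions
\[
e^{-\tau}(\cos\phi)^{1/2}e^{-i\phi/2}\xi_j=\frac{z_j}{|z|^2+4it},\qquad j=1,\dots,n,
\]
and of their conjugates. Since $h$ is real, the proof is complete.
\end{proof}

\section{Proof of the main results}

For $\zeta\in\C^n$ let
\[
U_\zeta(g)=U\big((\zeta,0)^{-1}*g\big)=\frac m2\log\Big|\,|z|^2+4it-2\bar\zeta\cdot z+|\zeta|^2\Big| .
\]
Then $U_\zeta\circ\delta_r=U_{\zeta/r}+m\log r$, and for $\rho\ge4|\zeta|$
\begin{equation}\label{Uzeta}
U_\zeta=U-m\re\frac{\bar\zeta\cdot z}{|z|^2+4it}+O\Big(\frac{|\zeta|^2}{\rho^2}\Big).
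\end{equation}
The map $\zeta\mapsto U_\zeta$ is smooth near $\zeta=0$ with values in $C^1(\{1\le\rho\le4\})$. By \eqref{Uzeta}, its differential at $0$ is injective, even after restriction to $\{2<\rho<4\}$. Hence there is $c_0\in(0,\frac14)$ such that, for $|\zeta|,|\zeta'|\le c_0r$,
\begin{equation}\label{bilip}
\frac{|\zeta-\zeta'|}{Cr}\le\|(U_\zeta-U_{\zeta'})\circ\delta_r\|_{L^q(\{2<\rho<4\})}\le\|U_\zeta-U_{\zeta'}\|_r\le\frac{C|\zeta-\zeta'|}r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{calib}, $R_K>0$. After scaling and adding a constant, we may assume that $u$ is a normalized solution of size $1$. We have to find $\zeta$ with $|\zeta|\le C$ and $|u-U_\zeta|\le C\rho^{-4/3}$ for $\rho\ge C$. Its uniqueness then follows from \eqref{bilip}.

For dyadic $r\ge8$ let
\[
E(r)=\min_{|\zeta|\le c_0r}\|u-U_\zeta\|_r,
\]
and let $\zeta(r)$ be a minimizer. By Proposition \ref{bound}, $E\le C$. By Proposition \ref{conv} and \eqref{bilip}, $E(r)\to0$ and $\zeta(r)/r\to0$ as $r\to\infty$, uniformly with respect to $u$ and $\eps$. Fix a dyadic $r_0=r_0(n)$ such that $|\zeta(r)|\le c_0r/2$ for $r\ge r_0$. Applying \eqref{bilip} on the overlap of two consecutive annuli gives
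\begin{equation}\label{drift}
|\zeta(2r)-\zeta(r)|\le Cr\big(E(r)+E(2r)\big),\qquad r\ge r_0 .
\end{equation}
We claim that
\begin{equation}\label{decay}
E(r)\le Cr^{-\sigma}\qquad\text{for all dyadic }r\ge r_0 .
\end{equation}

If not, there are normalized solutions $u_k$ of size $1$ and dyadic $L_k\ge r_0$ with $L_k^\sigma E_k(L_k)\to\infty$. Let $r_k$ maximize $\min\{r,L_k\}^\sigma E_k(r)$ among dyadic $r\ge r_0$; the maximum exists because $E_k(r)\to0$. Put $\alpha_k=E_k(r_k)$ and $\zeta_k=\zeta_k(r_k)$. Then $r_k^\sigma\alpha_k\to\infty$. It follows that
\[
r_k\to\infty,\qquad\alpha_k\to0,\qquad\zeta_k/r_k\to0,\qquad r_k^{-2}/\alpha_k\to0 .
\]
By maximality, $E_k(\lambda r_k)\le\alpha_k\max\{1,\lambda^{-\sigma}\}$ for all dyadic $\lambda\ge r_0/r_k$. Summing \eqref{drift} and using $\sigma>1$, we get
\[
|\zeta_k(\lambda r_k)-\zeta_k|\le C\lambda r_k\,\alpha_k\max\{1,\lambda^{-\sigma}\}.
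\]
By \eqref{bilip}, the functions $\tilde h_k=\alpha_k^{-1}(u_k-U_{\zeta_k})\circ\delta_{r_k}$ therefore satisfy
\begin{equation}\label{growth}
\limsup_k\|\tilde h_k\|_\lambda\le C\max\{1,\lambda^{-\sigma}\}\qquad\text{for every dyadic }\lambda .
\end{equation}

Now consider
\[
\tilde u_k(g)=u_k\big((\zeta_k,0)*\delta_{r_k}g\big)-m\log r_k .
\]
These are normalized solutions of sizes $(1+|\zeta_k|)/r_k\to0$, for parameters at most $1/r_k$. Moreover $(\tilde u_k-U)/\alpha_k=\tilde h_k((\zeta_k/r_k,0)*\cdot)$. By \eqref{growth}, Proposition \ref{linearize} applies to them. Since $\zeta_k/r_k\to0$ and translations are continuous in $L^q$, a subsequence of $\tilde h_k$ converges in $L^q_{loc}(\He^n\setminus\{0\})$ to an admissible solution $h$.

By \eqref{growth}, Proposition \ref{linear} and \eqref{Uzeta}, there is $p\in\C^n$ with $h=\frac d{d\theta}U_{\theta p}\big|_{\theta=0}$. Put $\zeta_k'=\zeta_k+\alpha_kr_kp$. Then $|\zeta_k'|\le c_0r_k$ for large $k$, and $\alpha_k^{-1}(U_{\zeta_k'}-U_{\zeta_k})\circ\delta_{r_k}\to h$ uniformly on $\{1\le\rho\le4\}$. Hence
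\[
\alpha_k=E_k(r_k)\le\|u_k-U_{\zeta_k'}\|_{r_k}=o(\alpha_k),
\]
a contradiction. This proves \eqref{decay}.

By \eqref{drift} and \eqref{decay}, $\zeta(r)$ converges to some $\zeta$, with $|\zeta|\le C$ and $|\zeta(r)-\zeta|\le Cr^{1-\sigma}$. By \eqref{bilip}, $\|u-U_\zeta\|_r\le Cr^{-\sigma}$ for all dyadic $r\ge C$. Finally we apply Lemma \ref{interp} to $u\circ\delta_r-m\log r$ and $V=U_{\zeta/r}$, with $\K=\{\frac32\le\rho\le3\}$ and $\mathcal O=\{1<\rho<4\}$. We obtain
\[
|u-U_\zeta|\le Cr^{-\sigma q/(q+Q)}=Cr^{-4/3}\qquad\text{on }\{\tfrac32r\le\rho\le3r\}.
\]
These annuli cover $\{\rho\ge C\}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
The estimate and the value of the upper limit in (1) follow from \eqref{expansion} and \eqref{Uzeta}, because the maximum of $|\re(\bar\zeta\cdot z/(|z|^2+4it))|$ on $\partial B_1$ is $|\zeta|$. A vertical translation changes $U_\zeta$ by $O(\rho^{-2})$. Hence $U_\zeta((z_0,t_0)^{-1}*\cdot)=U_{\zeta+z_0}+O(\rho^{-2})$, which gives the statement on translations.

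For large $s$ the set $\Sigma_s$ lies outside any given ball. On it, \eqref{expansion} reads
\[
\Big|\log\frac{\|g_*^{-1}*g\|}{R(s)}\Big|\le C\Big(\frac R{\|g\|}\Big)^{4/3},
\]
and the inequality in (2) follows. By continuity of $u$, for large $s$ the set $\Sigma_s$ meets every curve $r\mapsto\delta_rg$ with $g\ne0$. This gives the Hausdorff convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
For $s\in\R$ the set $K_s=\{u\le s\}\cup\{0\}$ is compact, and $(u-s)_+$ is a proper solution of \eqref{imcf} starting from $K_s$. Moreover $K_s\subset B_{R_s}$ with $R_s\to0$ as $s\to-\infty$. Fix $g,g'\ne0$. By Corollary \ref{rate}(1), for all sufficiently negative $s$,
\[
|(u-U)(g)-(u-U)(g')|\le CR_s\big(\|g\|^{-1}+\|g'\|^{-1}\big).
\]
Letting $s\to-\infty$ shows that $u-U$ is constant.
\end{proof}

\end{document}
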